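\documentclass[11pt]{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\A}{\mathcal A}
\newcommand{\Ho}{\mathcal H}
\newcommand{\Sc}{\mathcal S}
\newcommand{\F}{\mathbb F}
\newcommand{\Z}{\mathbb Z}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\J}{J^{\vee}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\ra}{\rightarrow}

\begin{document}

\title[Rigidity of quasi--shuffle algebras]{Rigidity of quasi--shuffle algebras over semilocal rings, and the cohomology of $\Omega\Sigma X$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The quasi--shuffle algebra $\J(A)$ is the cofree Hopf algebra on a connected graded commutative algebra $A$ of finite type. Over a perfect field of characteristic $p$, Kuhn showed that this Hopf algebra is determined by its underlying algebra, and also by the Frobenius map of $A$.

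We prove the first statement over every commutative semilocal ring, so in particular over all fields and over $\Z_{(p)}$, $\Z_p$ and $\Z/n$. No flatness is assumed, and the result extends to retracts of quasi--shuffle algebras. We show that the first statement fails over $\Z$, and that the second fails over every imperfect field.

We also answer a question of Kuhn: at no prime is $H^*(\Omega\Sigma X;\F_p)$ a stable invariant of $X$ as a Hopf algebra over the Steenrod algebra.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{An overview}

Let $A$ be a connected graded commutative algebra of finite type, and let $\J(A)$ be its quasi--shuffle Hopf algebra. The motivating case is $A=H^*(X)$, for a connected space $X$ with free homology, where $\J(A)=H^*(\Omega\Sigma X)$ by work of James \cite{james}.

Over a field of characteristic $0$, the Hopf algebra $\J(A)$ depends only on the graded vector space $A$ \cite{nr,hoffman}. Over a perfect field of characteristic $p$, Kuhn \cite[Theorem 1.8]{kuhn}, extending work of Newman and Radford \cite{nr}, proved the equivalence of three conditions:
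\begin{itemize}
\item $A$ and $B$ are isomorphic as graded vector spaces with Frobenius;
\item $\J(A)$ and $\J(B)$ are isomorphic algebras;
\item $\J(A)$ and $\J(B)$ are isomorphic Hopf algebras.
\end{itemize}
The difficult step is to reach the third condition. Kuhn does this by decomposing a vector space with Frobenius into cyclic pieces, and then using noncommutative Witt vectors. The decomposition requires a perfect field, as does Bauer's subsequent work on iterated loop spaces \cite{bauer}.

Our main result, Theorem \ref{main thm}, is that the last two conditions are equivalent over every commutative semilocal ring. A proof in this generality cannot pass through the first condition: Theorem \ref{imperfect thm} shows that the first is strictly weaker over every imperfect field. We use a cancellation theorem in an additive category instead.

\subsection{Some categories, and liftable maps}

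Fix a commutative ring $R$. Let $\A^*(R)$ be the category of graded $R$--algebras $A=R\oplus\bar A$, commutative in the graded sense, with $\bar A$ in positive degrees and each $A_n$ a finitely generated $R$--module. Let $\Ho^*(R)$ be the category of Hopf algebras whose underlying algebra is in $\A^*(R)$. All maps preserve degree.

The forgetful functor has a right adjoint $\J:\A^*(R)\ra\Ho^*(R)$. One has $\J(A)=\bigoplus_{n\ge0}\bar A^{\otimes n}$, and its module of primitives is $P\J(A)=\bar A$.

\begin{defn}
A linear map $f:\bar A\ra\bar B$ is \emph{liftable} if it is the map on primitives of some Hopf algebra map $\J(A)\ra\J(B)$. Equivalently, $f$ is the restriction of an algebra map $\J(A)\ra B$.
\end{defn}

Over a perfect field of characteristic $p$, the liftable maps are those which commute with Frobenius. This is the dual of \cite[Theorems 1.20 and 1.21]{kuhn}.

\subsection{When does the product determine the coproduct?}

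A commutative ring is \emph{semilocal} if it has finitely many maximal ideals. It need not be Noetherian.

\begin{thm}\label{main thm}
Let $R$ be a commutative semilocal ring. For $A,B\in\A^*(R)$, these conditions are equivalent.

\smallskip
\noindent{\bf (a)} There is a liftable bijection $\bar A\ra\bar B$.

\noindent{\bf (b)} The algebras $\J(A)$ and $\J(B)$ are isomorphic.

\noindent{\bf (c)} The Hopf algebras $\J(A)$ and $\J(B)$ are isomorphic.
\end{thm}

The content is in (b) $\Rightarrow$ (c), which we prove for a larger class of Hopf algebras. Call $H\in\Ho^*(R)$ a \emph{quasi--shuffle retract} if it is a retract, in $\Ho^*(R)$, of some $\J(A)$.

\begin{thm}\label{retract thm}
Over a commutative semilocal ring, two quasi--shuffle retracts that are isomorphic as algebras are isomorphic as Hopf algebras.
\end{thm}

The corresponding statement for all Hopf algebras that are cofree as coalgebras is false, even over $\F_2$, by the dual of \cite[Example 1.13]{kuhn}. Since $\J$ commutes with base change, we also learn something over every ring.

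\begin{cor}\label{local cor}
Let $R$ be any commutative ring, and $A,B\in\A^*(R)$. If $\J(A)\simeq\J(B)$ as algebras, then $S\otimes_R\J(A)\simeq S\otimes_R\J(B)$ as Hopf algebras, for every commutative semilocal $R$--algebra $S$.
\end{cor}

\subsection{When does the Frobenius map suffice?}

Let $k$ be a field of characteristic $p$. Following \cite{kuhn}, we regard $\bar A$ as an \emph{$F$--module}: a graded vector space with the semilinear operator $F(a)=a^p$, defined only in even degrees when $p$ is odd.

\begin{thm}\label{imperfect thm}
Let $k$ be any field of characteristic $p>0$.

\smallskip
\noindent{\bf (a)} If $A,B\in\A^*(k)$ and $\J(A)\simeq\J(B)$ as algebras, then $\bar A\simeq\bar B$ as $F$--modules.

\noindent{\bf (b)} The converse holds for all $A$ and $B$ if and only if $k$ is perfect. Over every imperfect field there is a counterexample with $A$ and $B$ finite dimensional and evenly graded.
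\end{thm}

The case of a perfect field is Kuhn's theorem.

\subsection{A cautionary example over the integers}

The integral Hopf algebra of $\Omega\Sigma X$ was studied as an invariant of $X$ by Buchstaber and Grbi\'c \cite{bg}. By Corollary \ref{local cor}, its cohomology ring determines it after localization at any finite set of primes. The localization is necessary.

\begin{ex}\label{integral ex}
Let $h:S^9\ra\CP^4$ be the Hopf map, and put
$$X_c=(\CP^4\cup_{c\cdot h}e^{10})\vee S^8.$$
Then $H^*(\Omega\Sigma X_1;\Z)$ and $H^*(\Omega\Sigma X_2;\Z)$ are isomorphic as graded rings, but not as Hopf algebras. Thus Theorem \ref{main thm} fails for $R=\Z$.
\end{ex}

\subsection{Steenrod operations}

Kuhn deduced that the Hopf algebra $H^*(\Omega\Sigma X;\F_p)$ depends only on the stable homotopy type of $X$. He asked whether this remains true with Steenrod operations included \cite[Remark 7.3]{kuhn}. The question is discussed, and left open, in \cite{bauer}. The answer is no, although Theorem \ref{main thm} does survive in this setting.

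\begin{thm}\label{steenrod thm}
Let $p$ be any prime, and take coefficients in $\F_p$.

\smallskip
\noindent{\bf (a)} Let $X$ and $Y$ be connected complexes of finite type. If $H^*(\Omega\Sigma X)$ and $H^*(\Omega\Sigma Y)$ are isomorphic as algebras over the Steenrod algebra, then they are isomorphic as Hopf algebras over the Steenrod algebra.

\noindent{\bf (b)} There are stably equivalent, simply connected complexes $X$ and $Y$ of finite type for which $H^*(\Omega\Sigma X)$ and $H^*(\Omega\Sigma Y)$ are not isomorphic as algebras over the Steenrod algebra.
\end{thm}

\subsection{Splitting and cancellation}

The objects of $\A^*(R)$, with the liftable maps as morphisms, form an additive category with a tensor product. Let $\Sc(R)$ be its idempotent completion. We will see that the algebra $\J(A)$, as an object of $\Sc(R)$, is the sum of the tensor powers of $A$. Writing $T(M)=\bigoplus_{m\ge1}M^{\otimes m}$, we reduce Theorem \ref{retract thm} to the following statement.

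\begin{thm}\label{cancellation thm}
Let $R$ be a commutative semilocal ring, and $M,N\in\Sc(R)$. If $T(M)\simeq T(N)$, then $M\simeq N$.
\end{thm}

This strategy comes from homotopy theory. The decomposition of $\J(A)$ imitates James's splitting of $\Sigma\Omega\Sigma X$. Huang and Wu \cite{hw}, extending earlier work cited there, use unique wedge decompositions to show that a simply connected $p$--local co--$H$--space of finite type is determined by its loop space. Their hypothesis is an equivalence of spaces, so their theorem says nothing about an abstract isomorphism of cohomology rings.

Our setting presents two further difficulties. Multiplication by a scalar need not be liftable, so the endomorphism rings in $\Sc(R)$ are not $R$--algebras in any evident way. Moreover, no compactness argument is available to pass from finite to infinite objects. Lemmas \ref{null lem} and \ref{unit lem}, combined with a theorem of Camps and Dicks \cite{cd}, deal with both.

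\subsection{Organization of the paper}

In \S\ref{background sec} we collect facts about $\J$ and about semilocal rings. The category $\Sc(R)$ and the splitting are constructed in \S\ref{category sec}. Theorems \ref{cancellation thm}, \ref{retract thm} and \ref{main thm} are proved in \S\ref{proof sec}, and Theorem \ref{imperfect thm} in \S\ref{imperfect sec}. Example \ref{integral ex} is verified in \S\ref{example sec}. The final section contains applications, including Theorem \ref{steenrod thm}.

\section{Background material}\label{background sec}

\subsection{Quasi--shuffle algebras}

We recall the construction from \cite{nr} and \cite[\S5]{kuhn}. Write $[a_1|\cdots|a_n]$ for a word of length $n$ in $\J(A)=\bigoplus_n\bar A^{\otimes n}$. The coproduct is deconcatenation, so the primitives are $\bar A$. Let $\pi:\J(A)\ra A$ be the projection onto lengths $0$ and $1$.

If $H$ is a connected graded coalgebra, a linear map $\phi:\bar H\ra\bar A$ is the projection of a unique coalgebra map $\hat\phi:H\ra\J(A)$. It is given on $\bar H$ by
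\begin{equation}\label{cofree eq}
\hat\phi=\sum_{n\ge1}\phi^{\otimes n}\circ\bar\Delta^{(n)},
\end{equation}
where $\bar\Delta^{(n)}:\bar H\ra\bar H^{\otimes n}$ is the reduced iterated coproduct. This needs no flatness.

The product on $\J(A)$ is the unique coalgebra map that makes $\pi$ multiplicative. Explicitly, the product of words of lengths $l$ and $m$ is a sum over the jointly surjective pairs of increasing injections
$$\{1,\dots,l\}\ra\{1,\dots,n\}\leftarrow\{1,\dots,m\}.$$
Up to the Koszul sign, the corresponding term is the word whose $i$th letter is the product of the letters sent to $i$. When $H$ is a Hopf algebra, uniqueness shows that $\hat\phi$ is a Hopf algebra map exactly when $\phi$ is multiplicative. This is the adjunction.

\begin{lem}\label{filtration lem}
A Hopf algebra map $\Phi:\J(A)\ra\J(B)$ preserves the increasing filtration by length, and induces $(P\Phi)^{\otimes n}$ on the $n$th quotient. In particular, $\Phi$ is bijective if $P\Phi$ is.
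\end{lem}

\begin{proof}
Apply \eqref{cofree eq} to $\phi=\pi\Phi$. The filtration is finite in each degree, since a word of degree $d$ has length at most $d$.
\end{proof}

For $H\in\Ho^*(R)$ and $B\in\A^*(R)$, the algebra maps $H\ra B$ form a group under the convolution $\phi*\psi=\nabla(\phi\otimes\psi)\Delta$. The identity element vanishes on $\bar H$, and inversion is precomposition with the antipode. On primitives, $\phi*\psi$ restricts to $\phi+\psi$. An algebra map $B\ra B'$ induces a homomorphism of these groups.

\subsection{Semilocal rings}

A ring $E$, not necessarily commutative, is semilocal if its quotient by its Jacobson radical is semisimple Artinian. We use two published results.

\begin{thm}\label{ring thm}
{\bf (a)} {\rm (Camps and Dicks \cite{cd}.)} Let $E\ra E'$ be a ring homomorphism with $E'$ semisimple Artinian. If every element of $E$ whose image is a unit is itself a unit, then $E$ is semilocal.

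\noindent{\bf (b)} {\rm (Bass \cite{bass}.)} If $E$ is semilocal and $aE+bE=E$, then $a+bt$ is a unit for some $t\in E$.
\end{thm}

The following consequences are standard. The second is the cancellation theorem of Evans \cite{evans}.

\begin{lem}\label{evans lem}
{\bf (a)} If $E$ is semilocal, every unit of a quotient ring $E/I$ lifts to a unit of $E$.

\noindent{\bf (b)} In an additive category, if $\End(D)$ is semilocal and $D\oplus X\simeq D\oplus Y$, then $X\simeq Y$.
\end{lem}

\begin{proof}
If $a$ is a unit modulo $I$, then $aa'+b=1$ for some $a'\in E$ and $b\in I$. Some $a+bt$ is then a unit, which proves (a).

For (b), let $\theta=\left(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\right)$ be the isomorphism, and $\left(\begin{smallmatrix}a'&b'\\c'&d'\end{smallmatrix}\right)$ its inverse. Since $aa'+bc'=1_D$, some $a+bc't$ is a unit. Precomposing $\theta$ with $\left(\begin{smallmatrix}1&0\\c't&1\end{smallmatrix}\right)$, we may assume that $a$ is a unit. Row and column operations now make $\theta$ diagonal, and its second entry is an isomorphism $X\ra Y$.
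\end{proof}

\section{The category $\Sc(R)$, and an algebraic James splitting}\label{category sec}

In this section $R$ is any commutative ring.

\subsection{Operations on liftable maps}

Let $A\vee B=R\oplus\bar A\oplus\bar B$, with $\bar A\cdot\bar B=0$. Let $A\wedge B$ be the subalgebra $R\oplus(\bar A\otimes\bar B)$ of $A\otimes B$. We allow infinite wedges $\bigvee_iB_i$, provided only finitely many $\bar B_i$ are nonzero in each degree. A wedge is the categorical product in $\A^*(R)$. Hence a map into a wedge is liftable if all its components are.

\begin{prop}\label{liftable prop}
{\bf (a)} Algebra maps are liftable. So are composites of liftable maps, and inverses of liftable bijections.

\noindent{\bf (b)} The liftable maps $\bar A\ra\bar B$ form an additive group.

\noindent{\bf (c)} If $f:\bar A\ra\bar B$ and $g:\bar C\ra\bar D$ are liftable, then $f\otimes g$ is liftable from $A\wedge C$ to $B\wedge D$.

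\noindent{\bf (d)} If $e$ is an idempotent algebra endomorphism of $C$ with kernel $I$, then $1-e:\bar C\ra I$ is liftable from $C$ to the subalgebra $R\oplus I$.
\end{prop}

\begin{proof}
Part (a) follows from functoriality and Lemma \ref{filtration lem}, and (b) follows from convolution.

For (c), composition and symmetry reduce us to the case $g=1_C$. Define $\kappa:\J(A\wedge C)\ra\J(A)\wedge C$ by
$$\kappa[a_1\otimes c_1|\cdots|a_n\otimes c_n]=\pm[a_1|\cdots|a_n]\otimes c_1\cdots c_n,$$
with the Koszul sign. Consider a term in the product of two words. As $C$ is commutative, $\kappa$ sends it to the corresponding term for the $a$'s, tensored with the product of all the $c$'s. So $\kappa$ is an algebra map. If the algebra map $\phi:\J(A)\ra B$ restricts to $f$, then $(\phi\wedge1)\kappa$ restricts to $f\otimes1$.

For (d), consider the algebra map $\psi=\pi*(e\pi)^{-1}:\J(C)\ra C$, where the inverse is taken in the convolution group. It restricts to $1-e$ on $\bar C$. Also $e\psi=(e\pi)*(e\pi)^{-1}$ vanishes in positive degrees, so $\psi$ takes values in $R\oplus I$.
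\end{proof}

\begin{defn}
An object of $\Sc(R)$ is a pair $M=(A,e)$, with $A\in\A^*(R)$ and $e$ a liftable idempotent of $\bar A$. A morphism $(A,e)\ra(B,e')$ is a liftable map $f$ with $f=e'fe$. We abbreviate $(A,1)$ to $A$.
\end{defn}

We think of $M$ as the graded module $e\bar A$, and write $M_d=eA_d$ for $d\ge1$. These modules are finitely generated, and a morphism is determined by its effect on them.

By Proposition \ref{liftable prop}, $\Sc(R)$ is additive, with direct sum $(A\vee B,e\oplus e')$ and tensor product $(A\wedge B,e\otimes e')$. We obtain two (nonadditive) functors from $\Sc(R)$ to itself:
$$T(M)=\Big(\bigvee_{m\ge1}A^{\wedge m},\ \bigoplus_{m\ge1}e^{\otimes m}\Big),\qquad
D(M)=\Big(\bigvee_{m\ge2}A^{\wedge m},\ \bigoplus_{m\ge2}e^{\otimes m}\Big).$$
They satisfy $T(M)=M\oplus D(M)$.

\subsection{The splitting}

The algebras $\J(A)$ and $T(A)$ have the same underlying module, though their products differ.

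\begin{prop}\label{james prop}
The identity map of $\bigoplus_{m\ge1}\bar A^{\otimes m}$ is an isomorphism $\J(A)\ra T(A)$ in $\Sc(R)$.
\end{prop}

\begin{proof}
It suffices to show that each component is liftable. The $m$th component is the composite
$$\J(A)\xrightarrow{\Delta^{(m)}}\J(A)^{\otimes m}\xrightarrow{\pi^{\otimes m}}A^{\otimes m}\ra A^{\wedge m}.$$
The first two maps are algebra maps. The last is the evident projection, which factors through the subalgebras
$$C_i=R\oplus\big(\bar A^{\otimes i}\otimes A^{\otimes(m-i)}\big),\qquad 1\le i\le m,$$
of $C_0=A^{\otimes m}$. The step $C_{i-1}\ra C_i$ is liftable by Proposition \ref{liftable prop}(d), applied to the idempotent that acts by the augmentation in the $i$th factor.
\end{proof}

\begin{cor}\label{frobenius cor}
Suppose that $pR=0$ for a prime $p$. Then liftable maps commute with $F$. Furthermore,
$[a_1|\cdots|a_m]^p=[a_1^p|\cdots|a_m^p]$ in $\J(A)$, for letters $a_i$ of even degree.
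\end{cor}

\begin{proof}
If $p=2$ or $|a|$ is even, then $[a]^p$ is primitive, and applying $\pi$ shows that it is $[a^p]$. This gives the first claim. The second, which is well known, follows from the first and Proposition \ref{james prop}.
\end{proof}

\subsection{Retracts}

Let $H$ be a quasi--shuffle retract. Choose Hopf algebra maps $i:H\ra\J(A)$ and $r:\J(A)\ra H$ with $ri=1$. Put $\varepsilon=ir$ and $e=P\varepsilon$. We call $M=(A,e)$ a \emph{model} for $H$.

\begin{prop}\label{model prop}
Let $M$ and $M'$ be models for $H$ and $H'$.

\smallskip
\noindent{\bf (a)} The algebra $H$ is isomorphic to $T(M)$ in $\Sc(R)$.

\noindent{\bf (b)} If $M\simeq M'$ in $\Sc(R)$, then $H\simeq H'$ as Hopf algebras.
\end{prop}

\begin{proof}
(a) The maps $i$ and $r$ are algebra maps, so $H\simeq(\J(A),\varepsilon)$ in $\Sc(R)$. By Proposition \ref{james prop}, this object is isomorphic to $(T(A),\varepsilon)$.

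Let $\tau=\bigoplus_m e^{\otimes m}$. By Lemma \ref{filtration lem}, the idempotents $\varepsilon$ and $\tau$ agree on the quotients of the length filtration. So the liftable endomorphism
$$u=\tau\varepsilon+(1-\tau)(1-\varepsilon)$$
of $T(A)$ is the identity on these quotients, and is therefore an automorphism. Since $u\varepsilon=\tau u$, we get $(T(A),\varepsilon)\simeq(T(A),\tau)=T(M)$.

(b) Lift a pair of inverse isomorphisms between $M$ and $M'$ to Hopf algebra maps $\Phi:\J(A)\ra\J(A')$ and $\Psi:\J(A')\ra\J(A)$. Put $\alpha=r'\Phi i$ and $\beta=r\Psi i'$. The Hopf algebra endomorphisms $i\beta\alpha r$ and $\varepsilon$ both induce $e$ on primitives. By Lemma \ref{filtration lem}, their difference $i(\beta\alpha-1)r$ lowers the length filtration. Hence $\beta\alpha-1$ is nilpotent in each degree, and $\beta\alpha$ is bijective. The same holds for $\alpha\beta$, so $\alpha$ is an isomorphism.
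\end{proof}

\section{Cancellation, and the proofs of Theorems \ref{main thm}, \ref{retract thm} and \ref{cancellation thm}}\label{proof sec}

\subsection{Truncated categories}

We will induct on degree. To be able to pass to the limit, we truncate the lifts, and not merely the linear maps.

\begin{defn}
For $n\ge0$, a map $\bar A\ra\bar B$ is \emph{$n$--null} if it is the restriction of an algebra map $\J(A)\ra B$ that vanishes in degrees $1,\dots,n$.
\end{defn}

Such algebra maps $\phi$ form a subgroup under convolution. By \eqref{cofree eq}, $\hat\phi$ also vanishes in degrees $1,\dots,n$. So the $n$--null morphisms form a two--sided ideal in $\Sc(R)$.

Let $\Sc_n$ be the additive category with the same objects as $\Sc(R)$, and with morphisms taken modulo this ideal. Write $E_n(M)$ for the endomorphism ring of $M$ in $\Sc_n$. There are surjections $E_{n+1}(M)\ra E_n(M)$, and $E_0(M)=0$.

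\begin{lem}\label{null lem}
{\bf (a)} If an endomorphism $u$ in $\Sc(R)$ vanishes in degrees $\le n$, then $u^n$ is $n$--null.

\noindent{\bf (b)} Let $f_0,f_1,\dots:M\ra N$ be morphisms with $f_{n+1}-f_n$ $n$--null for all $n$. Then their degreewise limit is a morphism of $\Sc(R)$.
\end{lem}

\begin{proof}
(a) Let $\Phi$ be a Hopf algebra map lifting $u$. In degrees $1,\dots,n$, it strictly lowers the length filtration, by Lemma \ref{filtration lem}. Words in these degrees have length between $1$ and $n$, so $\Phi^n$ vanishes there.

(b) Let the algebra map $\phi$ restrict to $f_0$. Let $\psi_n$ restrict to $f_{n+1}-f_n$ and vanish in degrees $1,\dots,n$. Then $\phi*\psi_0*\dots*\psi_{n-1}$ restricts to $f_n$, and its convolution with $\psi_n$ agrees with it in degrees $\le n$. These algebra maps therefore stabilize in each degree, and their limit is an algebra map restricting to $\lim f_n$.
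\end{proof}

In the next lemma, the grading makes up for the missing $R$--linear structure.

\begin{lem}\label{unit lem}
Let $f$ be an endomorphism of $M\in\Sc(R)$ that is bijective on $M_d$ for $1\le d\le n$. Then $f$ is a unit in $E_n(M)$.
\end{lem}

\begin{proof}
For $\lambda\in R$, let $s_\lambda$ be multiplication by $\lambda^d$ in each degree $d$. This is an algebra endomorphism of every $A\in\A^*(R)$, and it commutes with all linear maps. So the $s_\lambda$ generate a central subring $\Lambda$ of $\End_{\Sc(R)}(M)$.

Fix $d$ with $1\le d\le n$, and let $R^{(d)}\subset R$ be the subring generated by the $d$th powers. Multiplication on $M_d$ by any element of $R^{(d)}$ is induced by an element of $\Lambda$. The ring $R$ is integral over $R^{(d)}$. Since $M_d$ is finitely generated, the inverse of $f|_{M_d}$ is integral over $R$ by the Cayley--Hamilton theorem, and hence it is integral over $R^{(d)}$. Multiplying an integral equation for it by a power of $f$ gives
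$$1+c_1f+\dots+c_mf^m=0\quad\text{on }M_d,\qquad c_j\in R^{(d)}.$$
Thus there is an element $g_d$ of the commutative ring $\Lambda[f]$ such that $1-fg_d$ vanishes on $M_d$.

The product $u=\prod_{d=1}^n(1-fg_d)$ vanishes in degrees $\le n$, so $u^n$ is $n$--null by Lemma \ref{null lem}(a). But $u^n=1-fg$ for some $g\in\Lambda[f]$. This $g$ is a two--sided inverse to $f$ in $E_n(M)$.
\end{proof}

\begin{prop}\label{semilocal prop}
If $R$ is semilocal, then so is $E_n(M)$, for all $M$ and $n$.
\end{prop}

\begin{proof}
Let $\mathfrak r$ be the Jacobson radical of $R$, so that $R/\mathfrak r$ is a finite product of fields. An $n$--null map vanishes in degrees $\le n$, so there is a ring homomorphism
$$E_n(M)\ra\prod_{d=1}^n\End_R(M_d/\mathfrak rM_d).$$
Its target is semisimple Artinian. Suppose that the image of $f$ is a unit. By Nakayama's lemma, $f$ is surjective on $M_d$ for $d\le n$. A surjective endomorphism of a finitely generated module over a commutative ring is bijective \cite[Theorem 2.4]{matsumura}. So $f$ is a unit by Lemma \ref{unit lem}, and Theorem \ref{ring thm}(a) applies.
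\end{proof}

\subsection{The proofs}

\begin{proof}[Proof of Theorem \ref{cancellation thm}]
We construct morphisms $f_n:M\ra N$ such that $f_n$ is invertible in $\Sc_n$, and $f_{n+1}-f_n$ is $n$--null. Start with $f_0=0$.

Given $f_n$, let $g_n:N\ra M$ represent its inverse in $\Sc_n$. Then $f_n$ and $g_n$ are inverse linear maps in degrees $\le n$. In a tensor of length at least $2$ and degree at most $n+1$, every factor has degree at most $n$. Hence $D(f_n)$ and $D(g_n)$ are inverse linear maps in degrees $\le n+1$. By Lemma \ref{unit lem}, both of their composites are invertible in $\Sc_{n+1}$, and so $D(M)\simeq D(N)$ there.

In $\Sc_{n+1}$ we now have
$$M\oplus D(M)=T(M)\simeq T(N)=N\oplus D(N)\simeq N\oplus D(M).$$
By Proposition \ref{semilocal prop} and Lemma \ref{evans lem}(b), there is an isomorphism $h:M\ra N$ in $\Sc_{n+1}$. The unit $h^{-1}f_n$ of $E_n(M)$ lifts to a unit $v$ of $E_{n+1}(M)$, by Proposition \ref{semilocal prop} and Lemma \ref{evans lem}(a). Any representative $f_{n+1}$ of $hv$ has the required properties.

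Since inverses in $\Sc_n$ are unique, $g_{n+1}-g_n$ is also $n$--null. By Lemma \ref{null lem}(b), $\lim f_n$ and $\lim g_n$ are morphisms of $\Sc(R)$. They are inverse to each other in every degree.
\end{proof}

\begin{proof}[Proof of Theorem \ref{retract thm}]
Let $M$ and $M'$ be models for $H$ and $H'$. An algebra isomorphism $H\simeq H'$ is an isomorphism in $\Sc(R)$. So $T(M)\simeq T(M')$ by Proposition \ref{model prop}(a), and $M\simeq M'$ by Theorem \ref{cancellation thm}. Now apply Proposition \ref{model prop}(b).
\end{proof}

\begin{proof}[Proof of Theorem \ref{main thm}]
Conditions (a) and (c) are equivalent by Lemma \ref{filtration lem}. Conditions (b) and (c) are equivalent by Theorem \ref{retract thm}.
\end{proof}

\section{Imperfect fields, and the proof of Theorem \ref{imperfect thm}}\label{imperfect sec}

Part (a) follows from Theorem \ref{main thm} and Corollary \ref{frobenius cor}. For perfect $k$, the converse is \cite[Theorem 1.8]{kuhn}. It remains to find a counterexample when $k$ is imperfect.

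\subsection{A map of $F$--modules that does not lift}

Choose $t\in k\setminus k^p$, and put
$$q=p^3,\qquad\alpha=t,\qquad\beta=t^{p+1}.$$
The element $\tau=t^{1/q}$ of an algebraic closure $\bar k$ has degree $q$ over $k$. Equivalently, $1,t,\dots,t^{q-1}$ are linearly independent over $k^q$.

Give $x,y,z$ degree $2$, let $\rho=z^q-\alpha x^q-\beta y^q$, and define
$$U=k[x,y,z]/(\rho,\,xy,\,xz,\,yz),\qquad W=k[x,y,z]/(\rho,\,x^{pq},\,y^{pq}).$$
In $U$ we have $x^{q+1}=y^{q+1}=z^{q+1}=0$. A basis of $\bar U$ consists of $x^q$, $y^q$, and the $x^i,y^i,z^i$ with $0<i<q$. The algebra $W$ is free of rank $q$ over $k[x,y]/(x^{pq},y^{pq})$, and $z^{pq}=0$ in $W$.

Define $g:\bar U\ra\bar W$ by sending $x^i,y^i,z^i$ to the elements with the same names when $i\in\{1,p,p^2,p^3\}$, and to zero otherwise. The relations just noted show that $g$ is a well defined map of $F$--modules. It is bijective in degree $2$, and we use it to identify $U_2$ with $W_2$.

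\begin{prop}\label{no lift prop}
No liftable map $\bar U\ra\bar W$ is bijective in degree $2$.
\end{prop}

\begin{proof}
Suppose that $f$ is such a map, and is the restriction of the algebra map $\phi:\J(U)\ra W$.

We first show that $f$ is a scalar in degree $2$. Over $\bar k$, we have $\rho=\ell^q$ with $\ell=z-\tau x-\tau^{p+1}y$. Since $f$ commutes with $F$, the polynomial
$$f(\ell)^q=f(z)^q-\alpha f(x)^q-\beta f(y)^q$$
vanishes in $W$, and so is a scalar multiple of $\rho$. Thus $f(\ell)=\mu\ell$ for some nonzero $\mu\in\bar k$. Comparing coefficients, both $\mu$ and $\mu\tau^{p+1}$ lie in $k+k\tau+k\tau^{p+1}$. As $2p+2<q$, this forces $\mu\in k$. Then $f=\mu$ in degree $2$, because $1,\tau,\tau^{p+1}$ are independent over $k$. After composing with the automorphism of $W$ that divides $x,y,z$ by $\mu$, we may assume that $f$ is the identity in degree $2$.

Next we find a relation in $\J(U)$. Write $\gamma(a)=[a|\cdots|a]$, with $p$ letters. The elements $a=\alpha x^q$ and $b=\beta y^q$ of $U$ satisfy $a^2=ab=b^2=0$. Words in them therefore multiply by ordinary shuffles, so
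$$\gamma(a+b)-\gamma(a)-\gamma(b)=\sum_{0<i<p}\frac{[a]^i[b]^{p-i}}{i!\,(p-i)!}.$$
Since $a+b=z^q$, Corollary \ref{frobenius cor} identifies the left side with
$$\gamma(z)^q-\alpha^p\gamma(x)^q-\beta^p\gamma(y)^q.$$
Apply $\phi$, and put $X=\alpha x^q$ and $Y=\beta y^q$ in $W$. We obtain $u,v,w\in W_{2p}$ with
\begin{equation}\label{obstruction eq}
w^q-\alpha^pu^q-\beta^pv^q=\sum_{0<i<p}\frac{X^iY^{p-i}}{i!\,(p-i)!}.
\end{equation}

We show that \eqref{obstruction eq} has no solution. In $W$ we have $X^p=Y^p=0$, while the $X^iY^{p-i}$ with $0<i<p$ are linearly independent. If $i+j+l=p$, then
$$(x^iy^jz^l)^q=\alpha^{-i}\beta^{-j}X^iY^j(X+Y)^l.$$
The coefficient of $X^{p-1}Y$ here is $(p-i)\alpha^{-i}$ if $j=0$, is $\alpha^{-i}\beta^{-1}$ if $j=1$, and is zero otherwise. So in the $q$th power of any element of $W_{2p}$, this coefficient is a $k^q$--linear combination of the $t^{-m}$ with
$$1\le m\le2p,\qquad m\ne p.$$
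On the left side of \eqref{obstruction eq}, the coefficient of $X^{p-1}Y$ is therefore a $k^q$--linear combination of the elements $t^{-m}$, $t^{p-m}$ and $t^{p^2+p-m}$, for these $m$. All of these exponents are nonzero, and have absolute value less than $q=p^3$. On the right side, the coefficient is $1/(p-1)!=-1$. This contradicts the independence of $1,t,\dots,t^{q-1}$ over $k^q$.
\end{proof}

\subsection{The counterexample}

Let $A$ and $B$ be the subalgebras of $U\vee W$ that contain everything in degrees other than $2$, and have
$$A_2=\{(u,g(u))\mid u\in U_2\},\qquad B_2=\{(u,0)\mid u\in U_2\}.$$
They are finite dimensional and evenly graded. The map $(u,w)\mapsto(u,w+g(u))$ is an isomorphism of $F$--modules $\bar B\ra\bar A$.

If $\J(A)$ and $\J(B)$ were isomorphic algebras, Theorem \ref{main thm} would give a liftable bijection $\bar B\ra\bar A$. The inclusion $U\ra B$ and the projection $A\ra W$ are algebra maps, and are bijective in degree $2$. The composite $\bar U\ra\bar B\ra\bar A\ra\bar W$ would contradict Proposition \ref{no lift prop}. This completes the proof of Theorem \ref{imperfect thm}. \qed

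\section{Details of Example \ref{integral ex}}\label{example sec}

Here $R=\Z$. Let $A_c$ be the ring with basis $1,x,x^2,x^3,x^4,y$, where $|x|=2$, $|y|=10$ and $x^5=cy$. Let $S_d=H^*(S^d;\Z)$. The evident map $\CP^4\cup_{c\cdot h}e^{10}\ra\CP^5$ has degree $c$ on the top cell. Hence $H^*(X_c;\Z)=A_c\vee S_8$, and $H^*(\Omega\Sigma X_c;\Z)=\J(A_c\vee S_8)$.

\subsection{The Hopf algebras differ}

A Hopf algebra isomorphism would induce a liftable map with $x\mapsto\pm x$ and $y\mapsto\pm y$. Modulo $5$, this map would commute with fifth powers. That would give $1\equiv\pm2\pmod5$, which is false.

\subsection{The rings agree}

We combine a failure of cancellation, patterned on the classical ones for two--cell complexes \cite{hilton}, with Lazard's elimination of a generator from a free algebra.

Both lemmas are checked in the dual. If $A$ is free in each degree, with dual coalgebra $C$, then $\J(A)$ is dual to the free associative algebra $J(C)$ on $\bar C$, with coproduct extending that of $C$.

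\begin{lem}\label{noncancel lem}
$A_1\vee S_{10}\simeq A_2\vee S_{10}$ in $\Sc(\Z)$.
\end{lem}

\begin{proof}
The dual of $\J(A_c\vee S_{10})$ is $\Z\langle t_1,\dots,t_4,\eta,\zeta\rangle$, where $\Delta t_n=\sum_it_i\otimes t_{n-i}$ with $t_0=1$, the element $\zeta$ is primitive, and
$$\bar\Delta\eta=c\,\theta,\qquad\theta=\sum_{0<i<5}t_i\otimes t_{5-i}.$$
In the Hopf algebra $\Z\langle t_1,t_2,\dots\rangle$, the series $t(s)=\sum t_ns^n$ is grouplike, so the coefficients of $t(s)^{-1}t'(s)$ are primitive. The coefficient of $s^4$ is $5t_5-d$ for some $d\in\Z\langle t_1,\dots,t_4\rangle$. Thus $\bar\Delta d=5\theta$.

Now take $c=2$, and set
$$\eta'=(\zeta+d)-2\eta,\qquad\zeta'=2(\zeta+d)-5\eta.$$
This is an invertible change of free generators, with $\bar\Delta\eta'=\theta$ and $\bar\Delta\zeta'=0$. So the Hopf algebras for $c=1$ and $c=2$ are isomorphic.
\end{proof}

Let $\Gamma=\J(S_8)$, and let $A_c'$ be the subalgebra $\Z\oplus(\bar A_c\otimes\Gamma)$ of $A_c\otimes\Gamma$.

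\begin{lem}\label{elimination lem}
$\J(A_c\vee S_8)\simeq\J(A_c')\otimes\Gamma$ as rings.
\end{lem}

\begin{proof}
Let $C$ be dual to $A_c$. The dual $H$ of the left side is freely generated by $\bar C$ and a primitive $\omega$ of degree $8$, and $\Z[\omega]$ is dual to $\Gamma$.

Let $\delta=[\omega,-]$. For basis elements $b_1,\dots,b_r$ of $\bar C$,
$$(\delta^{n_1}b_1)\cdots(\delta^{n_r}b_r)\,\omega^m=\omega^{n_1}b_1\cdots\omega^{n_r}b_r\,\omega^m+\cdots,$$
where the other monomials have lexicographically smaller sequences of exponents. So these products form a basis of $H$. It follows that the $\delta^nb$ freely generate a subalgebra $N$, and that multiplication $N\otimes\Z[\omega]\ra H$ is bijective.

As $\omega$ is primitive, $\delta$ is a coderivation. If $\bar\Delta b=\sum b'\otimes b''$, then
$$\bar\Delta(\delta^nb)=\sum\sum_i\binom ni\delta^ib'\otimes\delta^{n-i}b''.$$
Hence $1$ and the $\delta^nb$ span a coalgebra $C'$ dual to $A_c'$, and $N=J(C')$. Multiplication in $H$ is a coalgebra map, so $H\simeq J(C')\otimes\Z[\omega]$ as coalgebras. Now dualize.
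\end{proof}

By Proposition \ref{liftable prop}(d), applied to the augmentation of $\Gamma$, we have $A_c'\simeq A_c\vee(A_c\wedge\Gamma)$ in $\Sc(\Z)$. By Proposition \ref{james prop}, $\Gamma\simeq\bigvee_{n\ge1}S_{8n}$. So
$$A_c'\simeq A_c\vee E,\qquad E=A_c\wedge\bigvee_{n\ge1}S_{8n}.$$
All products in $\bar E$ vanish, so $E$ does not depend on $c$. It has $S_{10}$ as a wedge summand, coming from $x$ and $S_8$. Lemma \ref{noncancel lem} now gives $A_1'\simeq A_2'$ in $\Sc(\Z)$, and hence $\J(A_1')\simeq\J(A_2')$. By Lemma \ref{elimination lem}, the rings $\J(A_1\vee S_8)$ and $\J(A_2\vee S_8)$ are isomorphic. \qed

\section{Applications and related results}

\subsection{The $p$--local cohomology of $\Omega\Sigma X$}

Theorem \ref{main thm}, for $R=\Z_{(p)}$, has the following topological form.

\begin{cor}
Let $X$ and $Y$ be connected complexes of finite type whose integral homology has no $p$--torsion. If $H^*(\Omega\Sigma X;\Z_{(p)})$ and $H^*(\Omega\Sigma Y;\Z_{(p)})$ are isomorphic as graded rings, then they are isomorphic as Hopf algebras.
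\end{cor}

These Hopf algebras carry information that is lost over every field.

\begin{ex}
Let $n=p^2$, and let $B_c$ be the $\Z_{(p)}$--algebra with basis $1,x,\dots,x^{n-1},y$, where $|x|=2$, $|y|=2n$ and $x^n=cy$. As in \S\ref{example sec}, it is the cohomology of $\CP^{n-1}$ with one cell attached. The algebras $B_0$ and $B_p$ agree modulo $p$ and have the same ranks. So $\J(B_0)$ and $\J(B_p)$ become isomorphic Hopf algebras after base change to any field.

They are not isomorphic over $\Z_{(p)}$. The dual of $\J(B_c)$ is $\Z_{(p)}\langle t_1,\dots,t_{n-1},\eta\rangle$, with $\bar\Delta\eta=c\sum_{0<i<n}t_i\otimes t_{n-i}$. For $c=0$, the generator $\eta$ is primitive. An isomorphism would therefore give a primitive $\eta-d$ for $c=p$, with $d$ decomposable. Then $pt_n-d$ would be primitive in the ring of symmetric functions $\Z_{(p)}[t_1,t_2,\dots]$. But the primitives there in this degree are the multiples of the Newton power sum, in which $t_n$ has coefficient $p^2$.

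By Theorem \ref{main thm}, $\J(B_0)$ and $\J(B_p)$ are not even isomorphic as rings.
\end{ex}

\subsection{Steenrod operations: the proof of Theorem \ref{steenrod thm}}

All coefficients are now in $\F_p$. Under the identification $H^*(\Omega\Sigma X)=\J(H^*(X))$, Steenrod operations act on words by the Cartan formula.

\begin{proof}[Proof of {\rm (a)}]
Repeat \S\S\ref{category sec}--\ref{proof sec} for algebras over the Steenrod algebra, requiring all maps, including the lifts, to commute with the operations. The formula \eqref{cofree eq}, convolution, the map $\kappa$, and degreewise limits all respect this requirement. The only other maps used were the $s_\lambda$ in Lemma \ref{unit lem}. These are not needed when $R=\F_p$, as $\Lambda$ can be taken to consist of the integer multiples of the identity.
\end{proof}

\begin{proof}[Proof of {\rm (b)}]
If $p=2$, let $d=3$, $\theta=Sq^1$ and $Z=S^3\cup_2e^4$. If $p$ is odd, let $d=4$, $\theta=P^1$ and $Z=S^4\cup_{\alpha_1}e^{2p+2}$. In both cases $Z$ is a suspension, and $\widetilde H^*(Z)$ has basis $x$ and $y=\theta x$, with $|x|=d$. Let
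$$X=\bigvee_{j\ge1}(E\Sigma_j)_+\wedge_{\Sigma_j}Z^{\wedge j},\qquad Y=\Omega^\infty\Sigma^\infty Z.$$
These spaces are $(d-1)$--connected and of finite type. They are stably equivalent by the Kahn--Snaith splitting \cite{kahn,snaith}.

Let $K$ be an algebra over the Steenrod algebra with $K_d$ one dimensional, spanned by $\xi$. Consider the condition
\begin{equation}\label{star eq}
\xi^{p-1}\,\theta\xi\ \in\ \theta(K_{pd}).
\end{equation}
It does not depend on the choice of $\xi$. It passes from $K$ to $K'$ along any map that is bijective in degree $d$. We show that it holds for $H^*(\Omega\Sigma X)$, but not for $H^*(\Omega\Sigma Y)$.

The algebra $H^*(\Omega\Sigma Z)$ is a shuffle algebra. For the word with $p$ letters, the Cartan formula gives
$$\theta[x|\cdots|x]=\sum[x|\cdots|y|\cdots|x]=\frac{[x]^{p-1}[y]}{(p-1)!}.$$
So \eqref{star eq} holds for $H^*(\Omega\Sigma Z)$. The projection $X\ra Z$ carries it to $H^*(\Omega\Sigma X)$.

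If \eqref{star eq} held for $H^*(\Omega\Sigma Y)$, the map $Y\ra\Omega\Sigma Y$ would carry it to $H^*(Y)$. Let $u,v\in H_*(Y)$ be the images of the classes dual to $x,y$. They are primitive, and the dual operation satisfies $\theta_*v=u$ and $\theta_*u=0$. Hence $\theta_*(u^{p-1}v)=u^p$.

We now use the standard properties of Dyer--Lashof operations \cite[Chapter I, Theorem 1.1]{clm}. Let $w=Q^4u$ if $p=2$, and $w=Q^3u$ if $p$ is odd. By the Cartan formula for the coproduct, $w$ is primitive. The Nishida relations give
$$Sq^1_*Q^4u=Q^3u=u^2\quad(p=2),\qquad P^1_*Q^3u=2Q^2u=2u^p\quad(p\text{ odd}).$$
So $\theta_*w=\lambda u^p$ with $\lambda\ne0$, and the class $m=u^{p-1}v-\lambda^{-1}w$ satisfies $\theta_*m=0$. Every class in the image of $\theta$ therefore vanishes on $m$.

On the other hand, products vanish on the primitive $w$. Since $u$ and $v$ are primitive, for $\xi$ dual to $u$ we get
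$$\langle\xi^{p-1}\theta\xi,\ m\rangle=\langle\xi^{p-1}\theta\xi,\ u^{p-1}v\rangle=(p-1)!\ne0.$$
Thus \eqref{star eq} fails for $H^*(Y)$, and hence for $H^*(\Omega\Sigma Y)$.
\end{proof}

\end{document}
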